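\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm,bottom=25mm,left=30mm,right=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\xx{\mathbf{x}}
\def\yy{\mathbf{y}}
\def\zz{\mathbf{z}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\Ucal{\mathcal{U}}
\def\Vcal{\mathcal{V}}
\def\Id{\mathrm{Id}}
\def\T{\mathrm{T}}
\def\ep{\varepsilon}

\begin{document}

\title{Bongartz completion without skew-symmetrizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F60}
\keywords{cluster algebra, Bongartz completion, $c$-vectors, sign-skew-symmetric matrix, green-to-red sequence}

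\begin{abstract}
Cao, Gyoda and Yurikusa proved that every partial cluster of a skew-symmetrizable cluster algebra has a unique Bongartz completion. We prove this for an arbitrary integer matrix with zero diagonal, mutated in the directions in which it is sign-skew-symmetric, provided that the submatrix complementary to the partial cluster is totally sign-skew-symmetric. We also show that a sign-skew-symmetric matrix has all Bongartz completions if and only if it is totally sign-skew-symmetric. The main step is the sign-coherence of $c$-vectors along every such mutation sequence, which we deduce from the Laurent phenomenon. There are two applications. First, a matrix with a green-to-red sequence of this kind is totally sign-skew-symmetric, which extends the theorem of Huang and Li on acyclic matrices. Second, the commutativity of Bongartz completion and the non-leaving-face property hold for all totally sign-skew-symmetric matrices.
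\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fomin and Zelevinsky \cite{FZ1} attach a cluster algebra to every \emph{totally sign-skew-symmetric} matrix, that is, to every matrix which stays sign-skew-symmetric under all sequences of mutations. This is a condition on infinitely many matrices, and it is hard to check in the absence of a skew-symmetrizer. Berenstein, Fomin and Zelevinsky \cite{BFZ} conjectured that acyclic sign-skew-symmetric matrices satisfy it, and Huang and Li \cite{HL} proved this by unfolding.

Much of the structure theory rests on the sign-coherence of $c$-vectors. It was conjectured in \cite{FZ4}, and proved in \cite{DWZ} for skew-symmetric matrices and in \cite{GHKK} for skew-symmetrizable ones. Nakanishi and Zelevinsky \cite{NZ} derived the tropical dualities from it. For totally sign-skew-symmetric matrices, Li and Pan \cite{LP} obtained sign-coherence by means of polytope functions. Building on this, Pan \cite{Pan} obtained the dualities, which Liu \cite{Liu} had proved conditionally, and the connectedness of the set of seeds containing given cluster variables.

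Bongartz completion originates in tilting and $\tau$-tilting theory \cite{Bon,AIR}. Cao, Gyoda and Yurikusa \cite{CGY} carried it over to cluster algebras: the Bongartz completion of a partial cluster $U$ is a cluster containing $U$ whose $c$-vectors outside $U$ are non-negative. Their main theorem \cite[Theorem 4.15]{CGY} states that it exists and is unique when the exchange matrix is skew-symmetrizable. The proof uses the enough $g$-pairs property \cite{CL2}, and hence scattering diagrams. The later developments in \cite{FGL,Cao,QT} also assume skew-symmetrizability.

In this paper we start from an arbitrary integer matrix with zero diagonal. We call a mutation \emph{admissible} if the matrix is sign-skew-symmetric in the row and column being mutated. We first prove sign-coherence and tropical duality along every admissible sequence (see Theorem \ref{thm:sign}). Then we prove that $U$ has a unique Bongartz completion as soon as the submatrix complementary to $U$ is totally sign-skew-symmetric, with no further condition on the whole matrix (see Theorem \ref{thm:main}). We also prove a converse: among sign-skew-symmetric matrices, the theorem of \cite{CGY} holds exactly for the totally sign-skew-symmetric ones (see Theorem \ref{thm:converse}).

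When the whole matrix is totally sign-skew-symmetric, Theorem \ref{thm:sign} and Proposition \ref{prop:connected} are essentially the results of \cite{LP,Pan}. Theorem \ref{thm:main} might be accessible from those papers in that case, although we have not found it stated. They assume total sign-skew-symmetry throughout, so they do not give the general case, the converse, or the first application below. Our proofs are independent of them, and use no positivity theorem, scattering diagram or categorification. They consist of setting some of the principal coefficients to zero and applying the Laurent phenomenon.

We end with two applications. The first is a finite certificate for total sign-skew-symmetry: one admissible green-to-red sequence is enough (see Theorem \ref{thm:total}). This contains the theorem of Huang and Li, and it applies to many matrices with oriented cycles (see Corollary \ref{cor:blocks}). The second extends the commutativity of Bongartz completion \cite{CGY} and the non-leaving-face property \cite{FGL} to all totally sign-skew-symmetric matrices (see Corollary \ref{cor:graph}).

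\section{Cluster patterns along admissible mutations}

We write $[n]=\{1,\dots,n\}$ and $[a]_+=\max(a,0)$. Inequalities and $[\,\cdot\,]_+$ are applied to vectors and matrices entrywise. A vector is \emph{sign-coherent} if it is non-zero and either non-negative or non-positive. It then has a \emph{sign} $\pm1$.

\subsection{Admissible mutations}
Throughout, $B=(b_{ij})$ is an $n\times n$ integer matrix with zero diagonal. The mutation $\mu_k$ of $B$, or of $B$ with rows appended, is given by
\[
b'_{ij}=\begin{cases}-b_{ij},&\text{if $i=k$ or $j=k$;}\\
b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+,&\text{otherwise.}\end{cases}
\]

\begin{definition}[Admissible direction and total matrix]
A pair $(i,j)$ is \emph{good} if $\operatorname{sgn}b_{ij}=-\operatorname{sgn}b_{ji}$, and \emph{bad} otherwise. A direction $k$ is \emph{admissible} if every pair $(i,k)$ is good. The matrix $B$ is \emph{sign-skew-symmetric} if all pairs are good. It is \emph{totally sign-skew-symmetric}, or \emph{total} for short, if every matrix obtained from it by a sequence of mutations is sign-skew-symmetric.
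\end{definition}

If $k$ is admissible for $B$, then $\mu_k(B)$ has zero diagonal and $k$ is admissible for $\mu_k(B)$. Place $B$ at a vertex $t_0$ of the edge-labeled $n$-regular tree $\TT_n$. Let $\TT(B)$ be the subtree reached from $t_0$ by admissible mutations, let $B_t$ be the matrix at $t\in\TT(B)$, and let $d(\cdot,\cdot)$ be the distance. Thus $B$ is total if and only if $\TT(B)=\TT_n$.

Mutation commutes with negation and transposition. So $B$, $-B$, $B^\T$ and $B^\vee:=-B^\T$ have the same tree. We write $B^I$ for the principal submatrix on $I\subseteq[n]$. It is total if $B$ is.

\subsection{The Laurent phenomenon}
Let $\tilde B$ be an $m\times n$ integer matrix with top block $B$, whose rows span $\ZZ^n$. Take indeterminates $x_1,\dots,x_m$, of which the last $m-n$ are frozen. The usual mutation rules give a \emph{pattern} of matrices $\tilde B_t$ and clusters $\xx_t=(x_{1;t},\dots,x_{n;t})$ over $\TT(B)$. We write $[\xx_t]$ for the underlying set. For every $k\in[n]$, admissible or not, put
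\[
P_{k;t}=\prod_{i=1}^m x_{i;t}^{[b_{ik;t}]_+}+\prod_{i=1}^m x_{i;t}^{[-b_{ik;t}]_+},\qquad
x'_{k;t}=\frac{P_{k;t}}{x_{k;t}},\qquad \hat y_{k;t}=\prod_{i=1}^m x_{i;t}^{b_{ik;t}}.
\]
If $t,t'\in\TT(B)$ are joined by an edge $k$, then direct substitution, as in \cite[Proposition 3.9]{FZ4}, gives $\hat y_{k;t'}=\hat y_{k;t}^{-1}$ and
\begin{equation}\label{eq:yhat}
\hat y_{i;t'}=\hat y_{i;t}\,(1+\hat y_{k;t}^{-1})^{-[b_{ki;t}]_+}(1+\hat y_{k;t})^{[-b_{ki;t}]_+}\qquad(i\ne k).
\end{equation}

A mutation multiplies $\tilde B_t$ on both sides by unimodular matrices (see the proof of \cite[Lemma 3.2]{BFZ}). So the columns of $\tilde B_t$ are primitive and linearly independent. Hence $P_{1;t},\dots,P_{n;t}$ are irreducible, and no two of them agree up to a Laurent monomial.

Let $L_t=\QQ[x_{n+1},\dots,x_m][\xx_t^{\pm1}]$. The frozen variables are not inverted. Let $L_{t,k}$ be the same ring with $x_{k;t}$ replaced by $x'_{k;t}$, and put $\Ucal_t=L_t\cap\bigcap_{k=1}^nL_{t,k}$. If $w=\sum_ja_jx_{k;t}^j\in L_t$ with each $a_j$ free of $x_{k;t}$, then
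\begin{equation}\label{eq:div}
w\in L_{t,k}\iff P_{k;t}^{-j}\text{ divides }a_j\text{ for all }j<0.
\end{equation}
In particular, $\Ucal_t$ contains every $x_{k;t}$ and $x'_{k;t}$, and a Laurent monomial in $\Ucal_t$ has non-negative exponents.

The next lemma is a form of \cite[Theorem 1.5]{BFZ}. We include a proof because our matrices need not be sign-skew-symmetric.

\begin{lemma}\label{lem:laurent}
The ring $\Ucal:=\Ucal_t$ does not depend on $t\in\TT(B)$.
\end{lemma}

\begin{proof}
Let $t,t'$ be joined by an edge $k$, and let $w\in\Ucal_t$. We have $L_{t'}=L_{t,k}$ and $L_{t',k}=L_t$. By symmetry it suffices to show that $w\in L_{t',i}$ for $i\neq k$. Let $\mathcal O$ be the localization of the factorial ring $L_{t',i}$ at the prime $P_{i;t'}$. Since $w\in L_{t'}\subseteq L_{t',i}[P_{i;t'}^{-1}]$, it suffices to show that $w\in\mathcal O$.

The element $\pi:=x_{i;t}=P_{i;t'}/x'_{i;t'}$ is a uniformizer of $\mathcal O$. The frozen variables and the $x_{j;t'}$ with $j\neq i$ are units. So is $P_{k;t'}$. Indeed, if $b_{ik;t}\neq0$, then exactly one of its two monomials is divisible by $\pi$. If $b_{ik;t}=0$, then it is a prime of $L_{t',i}$ not associate to $P_{i;t'}$. Hence $x_{k;t}$ is a unit too.

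If $b_{ki;t}>0$, then $b_{ik;t}<0$ by admissibility, so $\hat y_{k;t}^{-1}\in\pi\mathcal O$. If $b_{ki;t}<0$, then likewise $\hat y_{k;t}\in\pi\mathcal O$. In all cases \eqref{eq:yhat} gives $\hat y_{i;t}\equiv\hat y_{i;t'}\equiv-1\pmod\pi$. Thus $x'_{i;t}\in\mathcal O$. By \eqref{eq:div}, $w$ is a polynomial in the frozen variables, $x_{i;t}$, $x'_{i;t}$ and the $x_{j;t}^{\pm1}$ with $j\ne i$. So $w\in\mathcal O$.
\end{proof}

It follows that two cluster variables of a pattern which differ by a Laurent monomial in the frozen variables are equal.

\begin{lemma}\label{lem:coeff}
Suppose that two patterns in a common field have the same matrices $B_t$, and have the same cluster and the same $\hat y$-variables at one vertex. Then they have the same $\hat y$-variables at every vertex, and corresponding cluster variables differ by a Laurent monomial in their frozen variables. A common frozen variable with the same row in both patterns does not occur in these monomials.
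\end{lemma}

\begin{proof}
Use induction on the distance, \eqref{eq:yhat}, and $x_{k;t}x'_{k;t}=(1+\hat y_{k;t})\prod_ix_{i;t}^{[-b_{ik;t}]_+}$.
\end{proof}

\section{Sign-coherence along admissible mutations}

\subsection{$c$-vectors and $g$-vectors}
The pattern with \emph{principal coefficients} at $o\in\TT(B)$ has frozen variables $y_1,\dots,y_n$, and the identity matrix $\Id$ below $B_o$. In this pattern we write $\xx=(x_1,\dots,x_n)$ for $\xx_o$, and $\hat y_k$ for $\hat y_{k;o}$.

\begin{definition}[$C$-matrix and $G$-matrix]
The block below $B_t$ is the \emph{$C$-matrix} $C_t=C_t^o(B)$. We put $C_t^\vee=C_t^o(B^\vee)$, and we denote the columns of these two matrices by $c_{l;t}$ and $c_{l;t}^\vee$. When $C_t^\vee$ is invertible, the \emph{$G$-matrix} is $G_t=G_t^o(B):=((C_t^\vee)^\T)^{-1}$. Its columns are $g_{j;t}$ and its entries are $g_{kj;t}$.
\end{definition}

\begin{theorem}\label{thm:sign}
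Let $B$ be an integer matrix with zero diagonal, and let $o,t\in\TT(B)$.
\begin{itemize}
\item[(i)] The columns of $C_t^o(B)$ are sign-coherent. Corresponding entries of $C_t^o(B)$ and $C_t^o(B^\vee)$ have the same sign in $\{-1,0,1\}$.
\item[(ii)] The matrix $C_t^o(B)$ is unimodular with inverse $C_o^t(-B)$. Equivalently, $C_t^o(B)=G_o^t(B^\T)^\T$.
\end{itemize}
\end{theorem}

We prove this by induction on the distance, for all $B$ at once. Distance $0$ is trivial. Fix $d\geq1$ and assume (i) for all distances less than $d$. Until the end of the proof, $d(o,t)\le d$.

Let $\Lambda_l$ be $\Id$ with its $l$th diagonal entry replaced by $-1$. Let $A^{l\bullet}$ (resp., $A^{\bullet l}$) be the matrix $A$ with all entries outside row $l$ (resp., column $l$) replaced by zero. The matrices
\[
\Phi_l^\ep(u)=\Lambda_l+[\ep B_u]_+^{l\bullet},\qquad E=\Lambda_l+[-\ep B_u]_+^{\bullet l}
\]
are involutions. Consider a step $u\to u'$ in direction $l$ on the path from $o$ to $t$, and let $\ep$ be the common sign of $c_{l;u}$ and $c_{l;u}^\vee$. The mutation rule reads
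\begin{equation}\label{eq:step}
C_{u'}=C_u\Phi_l^\ep(u),\qquad C^\vee_{u'}=C_u^\vee E^\T,\qquad G_{u'}=G_uE,\qquad B_{u'}=EB_u\Phi_l^\ep(u).
\end{equation}
So $C_t$ and $C_t^\vee$ are unimodular, and
\begin{equation}\label{eq:BCC}
B_t=(C_t^\vee)^\T B_oC_t,\qquad\text{that is,}\qquad G_tB_t=B_oC_t.
\end{equation}

Give $x_i$ the degree $e_i$ and $y_i$ the degree $-B_oe_i$. By \eqref{eq:BCC} and induction, the exchange relations along the path are homogeneous. At $\yy=0$ they become $x_{l;u}x'_{l;u}=\prod_jx_{j;u}^{[-\ep b_{jl;u}]_+}$. With Lemma \ref{lem:laurent}, this gives
\begin{equation}\label{eq:F}
x_{j;t}=\xx^{g_{j;t}}F_{j;t}(\hat y_1,\dots,\hat y_n),\qquad F_{j;t}\text{ a polynomial with }F_{j;t}(0)=1.
\end{equation}

\subsection{Proof of sign-coherence}
The first lemma adapts the induction of \cite{NZ}. See \cite{Liu} for the total case.

\begin{lemma}\label{lem:dual}
We have $C_t^o(B)\,C_o^t(-B)=\Id$.
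\end{lemma}

\begin{proof}
We use induction on $d(o,t)$. Distances $0$ and $1$ are immediate from \eqref{eq:step}. Otherwise, let the path begin with an edge $k$ from $o$ to $o'$ and end with an edge $l$ from $t'$ to $t$. Put
\[
M=C_{t'}^{o'}(B),\qquad \varphi_\pm=\Phi_k^\pm(o),\qquad \psi_\pm=\Phi_l^\pm(t').
\]
Then $M^{-1}=C_{o'}^{t'}(-B)$. Let $\ep$ and $\delta$ be the signs of $Me_l$ and $M^{-1}e_k$. By \eqref{eq:step}, we have $C_t^{o'}(B)=M\psi_\ep$ and $C_o^{t'}(-B)=M^{-1}\varphi_\delta$. By induction, $C_{o'}^t(-B)=\psi_\ep M^{-1}$ and $C_{t'}^o(B)=\varphi_\delta M$. One more step gives
\[
C_t^o(B)=\varphi_\delta M\psi_{\ep'},\qquad C_o^t(-B)^{-1}=\varphi_{\delta'}M\psi_\ep,
\]
where $\ep'$ and $\delta'$ are the signs of $\varphi_\delta Me_l$ and $\psi_\ep M^{-1}e_k$.

Suppose that $Me_l\neq\pm e_k$. Then $Me_l$ has a non-zero entry outside position $k$, and $\varphi_\delta$ does not change that entry. So $\ep'=\ep$. Likewise $\delta'=\delta$, and we are done.

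Suppose that $Me_l=\ep e_k$. Then $\delta=\ep$ and $\ep'=\delta'=-\ep$. Let $\beta$ be the $k$th row of $B_o$, and let $\gamma$ be the $l$th row of $B_{t'}$. By (i), the $l$th column of $C_{t'}^{o'}(B^\vee)$ is $\ep e_k$ as well. So \eqref{eq:BCC} gives $\gamma=-\ep\beta M$. We also have $\varphi_\ep-\varphi_{-\ep}=\ep e_k\beta$, $\psi_\ep-\psi_{-\ep}=\ep e_l\gamma$ and $\gamma\psi_{-\ep}=\gamma$. Therefore
\[
\varphi_\ep M\psi_{-\ep}-\varphi_{-\ep}M\psi_\ep=\ep e_k\beta M\psi_{-\ep}-\varphi_{-\ep}e_k\gamma=-e_k\gamma+e_k\gamma=0.\qedhere
\]
\end{proof}

For the next two lemmas, fix $k\in[n]$ and let a bar denote the specialization $y_j=0$ for all $j\neq k$. Put $\zz^+=\xx$, and let $\zz^-$ be $\xx$ with $x_k$ replaced by $x'_{k;o}$. The specialization does not affect $P_{k;o}$. So \eqref{eq:div} shows the following, for $\eta=\pm1$.
\begin{itemize}
\item[$(*)$] If $w\in\Ucal$ and $\bar w$ is a non-zero scalar times a Laurent monomial in $y_k$ and $\zz^\eta$, then the exponent of $z_k^\eta$ in $\bar w$ is non-negative.
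\end{itemize}

\begin{lemma}\label{lem:axis}
There is a sign $\eta$ such that every $\bar x_{j;t}$ is a Laurent monomial in $\zz^\eta$, in which $z_k^\eta$ has exponent $\eta g_{kj;t}\geq0$. The sign $\eta$ is the same for $B$ and $B^\vee$.
\end{lemma}

\begin{proof}
If $\bar x_{j;u}$ is a Laurent monomial in $\zz^\eta$, then setting $y_k=0$ shows that the exponent is $\eta g_{kj;u}$. It is non-negative by $(*)$. So we only need to show that the $\bar x_{j;u}$ remain monomials along the path. We start with $\eta=1$ at $o$. Consider a step from $u$ in direction $l$.

If $c_{l;u}\neq\pm e_k$, then $c_{l;u}$ has a non-zero entry outside position $k$. By sign-coherence, exactly one monomial of $P_{l;u}$ survives the specialization, and it contains no $y$. So $\bar x'_{l;u}$ is a Laurent monomial in $\zz^\eta$.

If $c_{l;u}=\ep e_k$, then $c_{l;u}^\vee=\ep e_k$, so the $k$th row of $G_u$ is $\ep e_l^\T$. Thus $z_k^\eta$ has exponent $1$ in $\bar x_{l;u}$ and does not occur in the other $\bar x_{j;u}$. In particular $\bar x_{j;u}=\xx^{g_{j;u}}$ for $j\neq l$. By \eqref{eq:BCC}, $\hat y_{l;u}$ specializes to $\hat y_k^{\ep}$. So $\bar P_{l;u}$ is $P_{k;o}$ times a Laurent monomial in the $x_j$ with $j\neq k$. Hence the new cluster specializes to Laurent monomials in $\zz^{-\eta}$.

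Thus $\eta$ changes exactly when $c_{l;u}=\pm e_k$. By (i), this happens at the same steps for $B$ and $B^\vee$.
\end{proof}

\begin{lemma}\label{lem:zero}
If $g_{kl;t}=0$, then the $(k,l)$ entry of $G_t^o(B^\vee)$ is zero.
\end{lemma}

\begin{proof}
Let $(\lambda_1,\dots,\lambda_n)$ be the $l$th row of $C_t^{-1}$. The entry in question is $\lambda_k$. Let $\xi$ be the derivation of the ambient field with $\xi(x_{j;t})=0$ and $\xi(y_j)=\lambda_jy_j$ for all $j$. Put $D=x_{l;t}\,\xi$.

For $j\neq l$ we have $\xi(\hat y_{j;t})=0$. So the two monomials of $P_{j;t}$ have the same eigenvalue for $\xi$, and $\xi(x'_{j;t})\in\QQ x'_{j;t}$. Moreover $D(x'_{l;t})=\xi(P_{l;t})\in L_{t,l}$. Hence $D$ preserves $L_t$ and every $L_{t,j}$, and so it preserves $\Ucal$.

As $x_1,\dots,x_n\in\Ucal\subseteq L_o$, the derivation $D$ preserves $L_o$. It also preserves the ideal generated by the $y_j$ with $j\ne k$. So it induces a derivation $\bar D$ of $\QQ(y_k,\xx)$.

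The derivation $\bar D$ kills every $\bar x_{j;t}$. These are multiplicatively independent Laurent monomials in $\zz^\eta$, so $\bar D$ kills $\zz^\eta$. Since $z_k^{-\eta}=P_{k;o}/z_k^\eta$, we get
\[
\bar D(z_k^{-\eta})=\lambda_k\,\bar x_{l;t}\,y_k\,\xx^{[B_oe_k]_+}/z_k^\eta .
\]
This is the specialization of $D(z_k^{-\eta})\in\Ucal$. If $g_{kl;t}=0$, then $z_k^\eta$ has exponent $-1$ on the right, and $(*)$ forces $\lambda_k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
Lemma \ref{lem:dual} gives (ii) at distance $d$. Apply Lemmas \ref{lem:axis} and \ref{lem:zero} to both $B$ and $B^\vee$. They show that $G_t^o(B)$ and $G_t^o(B^\vee)$ have sign-coherent rows and the same signs entry by entry. This holds for all matrices and all pairs of vertices at distance $d$. By (ii), we have $C_t^o(B)=G_o^t(B^\T)^\T$ and $C_t^o(B^\vee)=G_o^t((B^\T)^\vee)^\T$. So (i) holds at distance $d$.
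\end{proof}

\begin{remark}\label{rmk:facts}
The formulas above now hold on all of $\TT(B)$. We record four consequences.
\begin{itemize}
\item[(a)] A non-negative matrix $Q$ placed below $B_o$ mutates to $QC_t^o$. This follows from the mutation rule and sign-coherence (cf.\ \cite{CL1}).
\item[(b)] If $o,o'$ are joined by an edge $k$, then $C_t^o=\Phi_k^\delta(o)C_t^{o'}$, where $\delta$ is the sign of the $k$th row of $G_t^{o'}$. This is the inverse of \eqref{eq:step} for $-B$.
\item[(c)] If $\ep C_t^o\geq0$ with $\ep=\pm1$, then $\ep C_t^o$ is a permutation matrix and $C_t^\vee=C_t$. Indeed, the columns of the inverse are sign-coherent, so they too have sign $\ep$.
\item[(d)] By Lemma \ref{lem:axis}, the restriction of $F_{j;t}$ to the $k$th coordinate axis is $(1+\hat y_k)^{[-g_{kj;t}]_+}$. The step in the proof of that lemma does not use the admissibility of $l$. So this formula and \eqref{eq:F} also hold for every $x'_{l;t}$, whose $g$-vector is $-g_{l;t}+\sum_j[-\ep b_{jl;t}]_+g_{j;t}$ with $\ep$ the sign of $c_{l;t}$.
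\end{itemize}
\end{remark}

\section{Bongartz completion via $c$-vectors}

\subsection{Completions}
Take principal coefficients at $t_0$. Fix $t\in\TT(B)$ and a partition $[n]=I\sqcup J$, and put $U=\{x_{j;t}\mid j\in J\}$. Until Subsection \ref{sec:converse}, we assume that $B_t^I$ is total.

Freeze the variables in $U$. The columns of $\tilde B_t$ indexed by $I$ then define the \emph{frozen pattern}. It lives on the tree $\TT_I$ of all vertices reached from $t$ by edges with labels in $I$. For $s\in\TT_I$, let $\xx_s$ be its cluster together with $U$. Let $c_{i;s}$, for $i\in I$, be the part of its $i$th column in the rows of $y_1,\dots,y_n$. If $B$ is total, these are the usual clusters and $c$-vectors.

\begin{definition}[Bongartz completion, cf.\ {\cite[Definition 4.9]{CGY}}]
The sets $[\xx_s]$ with $s\in\TT_I$ are the \emph{completions} of $U$. We call $[\xx_s]$ a \emph{Bongartz completion} of $U$ with respect to $t_0$ if $c_{i;s}\geq0$ for all $i\in I$.
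\end{definition}

Let $\Vcal$ be the ring given by Lemma \ref{lem:laurent} for the frozen pattern. By \eqref{eq:div},
\[
\Vcal\subseteq\Ucal\subseteq\Vcal[U^{-1}].
\]
So every cluster variable of either pattern is a Laurent polynomial over $\QQ[\yy]$ in every $\xx_u$ with $u\in\TT(B)$, and in every $\xx_s$ with $s\in\TT_I$. Hence two such variables which differ by a Laurent monomial in $\yy$ are equal.

For any $o\in\TT(B)$, we may pass to principal coefficients at $o$ by taking the monomials $\yy^{c_{k;o}}$ as new frozen variables. By Lemma \ref{lem:coeff} and the preceding paragraph, this changes no equality between cluster variables or between $\hat y$-variables.

\subsection{Projection to the frozen pattern}
In this subsection we take principal coefficients at $o:=t$, and a bar denotes the specialization $y_j=0$ for all $j\in J$. The frozen pattern does not involve these $y_j$. By \eqref{eq:div}, we have $\bar w\in\Vcal[U^{-1}]$ for every $w\in\Ucal$.

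For $s\in\TT_I$, define $G_s$ by $x_{j;s}|_{\yy=0}=\xx^{G_se_j}$. Its columns indexed by $J$ are the $e_j$, and its $I\times I$ block is $G_s^o(B^I)$. We regard the columns $c^\vee_{i;s}$ of $C_s^o((B^I)^\vee)$ as vectors in $\ZZ^n$ supported in $I$.

\begin{lemma}\label{lem:wall}
Let $u\in\TT(B)$ and $s\in\TT_I$. Suppose that $\bar x_{j;u}=\xx_s^{Re_j}$ for all $j$, where $R$ is an integer matrix. Then $G_u=G_sR$, and the rows of $R$ indexed by $I$ are non-negative. If $c_{l;u}$ is supported in $I$, then there is $i\in I$ such that
\begin{itemize}
\item[(a)] the $i$th row of $R$ is $e_l^\T$, and $c^\vee_{l;u}=c^\vee_{i;s}$;
\item[(b)] $\bar P_{l;u}$ is $P_{i;s}$ times a Laurent monomial in the $x_{j;s}$ with $j\neq i$.
\end{itemize}
\end{lemma}

\begin{proof}
Setting $\yy=0$ gives $G_u=G_sR$, so $R$ is unimodular. Since $\bar x_{j;u}\in\Vcal[U^{-1}]$, the non-negativity follows from \eqref{eq:div} at $s$.

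Put $a^\T=(c^\vee_{l;u})^\T G_s$. Then $a^\T R=e_l^\T$, so $a^\T$ is the $l$th row of $R^{-1}$. By Theorem \ref{thm:sign}, $c^\vee_{l;u}$ is supported in $I$. Hence $a_j=0$ for $j\in J$.

For $i\in I$, the number $a_i$ is the exponent of $\bar x_{l;u}$ in $x_{i;s}=\bar\xx_u^{R^{-1}e_i}$. Expand $x_{i;s}\in\Ucal$ in $\xx_u$, apply \eqref{eq:div} in direction $l$, and specialize. Both monomials of $P_{l;u}$ survive, so $\bar P_{l;u}$ cannot divide a monomial. Therefore $a_i\geq0$.

Thus $e_l^\T$ is a non-negative integer combination of linearly independent non-negative integer rows of $R$. Only one row can occur, and so $a=e_i$ for some $i\in I$. This proves (a).

By (a), $\bar P_{l;u}$ does not involve $x_{i;s}$, and $x_{i;s}$ has exponent $-1$ in $\bar x'_{l;u}=\bar P_{l;u}/\bar x_{l;u}$. This element lies in $\Vcal[U^{-1}]$, so $P_{i;s}$ divides $\bar P_{l;u}$ by \eqref{eq:div}. The binomial $\bar P_{l;u}$ is irreducible because $c_{l;u}$ is primitive. This proves (b).
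\end{proof}

The next proposition replaces the enough $g$-pairs property of \cite{CL2}. Related projections are constructed with scattering diagrams in \cite{Mul} and with polytopes in \cite{Pan}.

\begin{proposition}\label{prop:proj}
For every $u\in\TT(B)$ there is $s\in\TT_I$ such that all $\bar x_{j;u}$ are Laurent monomials in $\xx_s$. The distance $d(o,s)$ is at most the number of steps from $o$ to $u$ at which the mutated $c$-vector is supported in $I$.
\end{proposition}

\begin{proof}
For $u=o$ take $s=o$. Consider a step from $u$ in direction $l$. If $c_{l;u}$ is not supported in $I$, then by sign-coherence $\bar P_{l;u}$ is a monomial in $\bar\xx_u$, and we keep $s$. Otherwise, Lemma \ref{lem:wall} shows that $\bar x'_{l;u}$ is $x'_{i;s}$ times a Laurent monomial in the $x_{j;s}$ with $j\neq i$. It also shows that the other $\bar x_{j;u}$ do not involve $x_{i;s}$. We then mutate $s$ in direction $i$.
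\end{proof}

\subsection{Existence and uniqueness}
Take principal coefficients at a vertex $o$. Let $\tilde x_{j;u}$ and $\tilde\Ucal$ belong to the pattern with the same cluster at $o$, frozen variables $y_1^{-1},\dots,y_n^{-1}$, and $-\Id$ below $B_o$. Negating an extended matrix does not change the exchange relations. So this is also the pattern of $-B$ with principal coefficients at $o$. Put $\tilde G_u=G_u^o(-B)$.

Fix $u\in\TT(B)$. By Lemma \ref{lem:coeff}, $x_{j;u}=\yy^{f_j}\tilde x_{j;u}$ for some $f_j\in\ZZ^n$. By \eqref{eq:F} for $-B$, the vector $f_j$ lists the degrees of $x_{j;u}$ in $y_1,\dots,y_n$. In particular $f_j\geq0$.

\begin{lemma}\label{lem:degree}
Let $w\in\Ucal$ and $\tilde w\in\tilde\Ucal$ satisfy $w=\yy^f\tilde w$. If $\tilde w$ takes the value $\xx^{\tilde G_up}$ at $\yy^{-1}=0$, then $\sum_jp_jf_j\leq f$.
\end{lemma}

\begin{proof}
Expand $\tilde w$ in $\tilde\xx_u$. The coefficient of $\tilde\xx_u^p$ is a polynomial in $\yy^{-1}$ with constant term $1$. So the coefficient of $\xx_u^p$ in $w$ contains the monomial $\yy^{f-\sum_j p_jf_j}$. That coefficient is a polynomial in $\yy$.
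\end{proof}

\begin{lemma}\label{lem:source}
If $C_u^o(B)\geq0$, then $[\xx_u]=[\xx_o]$.
\end{lemma}

\begin{proof}
By Remark \ref{rmk:facts}(c), $C_u^o(B)=G_u^o(B)=\Pi$ is a permutation matrix. So $C_o^u(-B)=\Pi^{-1}$. Permuting the coefficient rows and reversing the path, we get $C_u^o(-B)=\Pi$, and hence $\tilde G_u=\Pi$. Let $\Pi e_l=e_i$. Lemma \ref{lem:degree} with $w=\tilde w=x_i$ and $p=e_l$ gives $f_l=0$. By \eqref{eq:F}, $x_{l;u}=x_i$.
\end{proof}

\begin{proposition}\label{prop:connected}
Let $u\in\TT(B)$ with $U\subseteq[\xx_u]$, and put $K=\{l\mid x_{l;u}\notin U\}$. Let $s\in\TT_I$ be given by Proposition \ref{prop:proj}. Then there is a bijection $l\mapsto i(l)$ from $K$ to $I$ such that $x_{l;u}=x_{i(l);s}$ and $\hat y_{l;u}=\hat y_{i(l);s}$.
\end{proposition}

\begin{proof}
Take principal coefficients at $o=t$. For $l\in K$, the vector $c^\vee_{l;u}$ is orthogonal to the $g$-vectors $e_j$ of the elements of $U$. So $c^\vee_{l;u}$ and $c_{l;u}$ are supported in $I$. Lemma \ref{lem:wall}(a) gives an injection $l\mapsto i(l)$ from $K$ to $I$, which is a bijection since $|K|=|I|$. Thus
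\[
\bar x_{l;u}=x_{i(l);s}\cdot h,
\]
where $h$ is a Laurent monomial in $U$.

Apply the same argument to the pattern $\tilde\xx$. It gives $s'\in\TT_I$ and $i'\in I$ such that $\tilde w:=\tilde x_{i';s'}$ takes the value $\xx^{\tilde G_up}$ at $\yy^{-1}=0$, where $p-e_l$ is supported outside $K$. Put $w=x_{i';s'}$. By Lemma \ref{lem:coeff} for the frozen patterns, $w=\yy^f\tilde w$ with $f$ supported in $I$. Since $f_j=0$ for $j\notin K$, Lemma \ref{lem:degree} gives $f_l\leq f$. So $x_{l;u}$ involves no $y_j$ with $j\in J$, and $x_{l;u}=x_{i(l);s}h$.

For $j\in J$, the binomial $P_{j;o}$ involves $y_j$. By \eqref{eq:div}, $x_{l;u}$ therefore contains no negative power of $x_j$. Hence $x_{l;u}\in\Vcal$, and $h$ has non-negative exponents. On the other hand $x_{l;u}h^{-1}=x_{i(l);s}\in\Ucal_u$, so $h^{-1}$ has non-negative exponents. Thus $h=1$.

Lemma \ref{lem:wall}(b) now gives $\hat y_{l;u}=\hat y_{i(l);s}^{\pm1}$. The exponent is $+1$, because $c_{l;u}$ and $c_{i(l);s}$ have the same sign by Lemma \ref{lem:wall}(a) and Theorem \ref{thm:sign}.
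\end{proof}

So every cluster over $\TT(B)$ that contains $U$ is a completion of $U$, with the same $c$-vectors outside $U$. In particular, the frozen pattern does not depend on the choice of $t$, up to relabeling.

\begin{theorem}\label{thm:main}
Let $B$ be an integer matrix with zero diagonal, and let $t\in\TT(B)$. Let $U\subseteq[\xx_t]$ be a subset whose complementary submatrix $B_t^I$ is total. Then $U$ has exactly one Bongartz completion with respect to $t_0$, and it is reached from $t$ by at most $d(t,t_0)$ mutations.

In particular, if $B$ is total, then every subset $U$ of a cluster lies in exactly one cluster whose $c$-vectors outside $U$ are non-negative.
\end{theorem}

\begin{proof}
As in \cite{CGY}, we pass to the transpose. Apply Proposition \ref{prop:proj} and Lemma \ref{lem:wall} to $B^\T$, with $o=t$ and $u=t_0$. We get $s\in\TT_I$ with $d(t,s)\leq d(t,t_0)$ and $G_{t_0}^t(B^\T)=G_sR$.

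Let $Q$ be the transpose of the submatrix of $R$ formed by the rows in $I$. It is non-negative and has rank $|I|$. The rows of $G_sR$ indexed by $I$ form the matrix $G_s^t((B^I)^\T)\,Q^\T$. Transpose, and use Theorem \ref{thm:sign}(ii) for $B$ and for $B^I$. We find that the columns of $C_t^{t_0}(B)$ indexed by $I$ form the matrix $Q\,C_t^s(B^I)$.

The coefficient rows at one vertex determine those at all vertices. So Remark \ref{rmk:facts}(a) gives, with principal coefficients at $t_0$,
\begin{equation}\label{eq:QC}
(c_{i;r})_{i\in I}=Q\,C_r^s(B^I)\qquad\text{for all }r\in\TT_I.
\end{equation}
Taking $r=s$ shows that $[\xx_s]$ is a Bongartz completion.

Suppose that $c_{i;r}\geq0$ for all $i\in I$. The matrix $Q$ is injective and non-negative, and the columns of $C_r^s(B^I)$ are sign-coherent. So \eqref{eq:QC} gives $C_r^s(B^I)\geq0$. By Lemma \ref{lem:source} for $B^I$, the clusters at $r$ and $s$ agree in the pattern of $B^I$ with principal coefficients at $s$. By Lemma \ref{lem:coeff}, they agree in the frozen pattern up to Laurent monomials in the frozen variables. By Lemma \ref{lem:laurent}, $[\xx_r]=[\xx_s]$.

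The last assertion follows from Proposition \ref{prop:connected}.
\end{proof}

\begin{remark}
For skew-symmetrizable $B$, equalities between cluster variables do not depend on the coefficient semifield \cite[Proposition 3]{CL2}. So Theorem \ref{thm:main} contains \cite[Theorem 4.15]{CGY}.
\end{remark}

\subsection{A converse}\label{sec:converse}
We first show that a bad pair restricts the possible $G$-matrices and $C$-matrices.

\begin{lemma}\label{lem:bad}
Let $o,u\in\TT(B)$, and let $(a,b)$ be a bad pair of $B_o$.
\begin{itemize}
\item[(i)] Rows $a$ and $b$ of $G_u^o$ are not both non-positive.
\item[(ii)] The vectors $-e_a$ and $e_b$ are not both columns of $C_u^o$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $b_{ij}$ for the entries of $B_o$. By Theorem \ref{thm:sign}, we may replace $B$ by $B^\vee$. So we may assume that $b_{ab},b_{ba}\leq0$, and they are not both zero.

If (i) fails, put $w=\prod_jx_{j;u}$. If (ii) fails, say $c_{j;u}=-e_a$ and $c_{l;u}=e_b$, then rows $a$ and $b$ of $G_u$ are $-e_j^\T$ and $e_l^\T$. In that case put $w=x_{j;u}x'_{l;u}$. In both cases, Remark \ref{rmk:facts}(d) shows that $w=\xx^gF(\hat\yy)\in\Ucal$ with $g_a,g_b<0$, and that $F$ restricts to $(1+\hat y_k)^{-g_k}$ on the $k$th axis for $k=a,b$. These properties are symmetric in $a$ and $b$, so we may assume that $b_{ab}<0$.

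Set $y_i=0$ for $i\neq a,b$, and write $F=\sum_qF_q(\hat y_a)\hat y_b^q$. In the terms of $w$ coming from $F_q$, the variable $x_a$ has exponent $g_a+qb_{ab}$. By \eqref{eq:div}, $F_q$ is divisible by $(1+\hat y_a)^{-g_a-qb_{ab}}$. Since $F_0=(1+\hat y_a)^{-g_a}$, the quotient $H=F/F_0$ is a polynomial with $H(-1,\hat y_b)=1$.

On the other hand, $x_b$ has negative exponent in every term of $w$, because $g_b<0$ and $b_{ba}\leq0$. By \eqref{eq:div}, $1+\hat y_b$ divides $F$, and hence divides $H$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:converse}
For a sign-skew-symmetric matrix $B$, the following are equivalent.
\begin{itemize}
\item[(i)] $B$ is total.
\item[(ii)] For all $r,t\in\TT(B)$ and $U\subseteq[\xx_t]$, there is $u\in\TT(B)$ such that $U\subseteq[\xx_u]$ and the columns of $C_u^r$ outside $U$ are non-negative.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{thm:main} shows that (i) implies (ii). Suppose that $B$ is not total. Then $\TT(B)$ has an edge $k$ from $t'$ to $t$ such that $B_{t'}$ is sign-skew-symmetric and $B_t$ has a bad pair $(a,b)$. We have $a,b\neq k$. The mutation changed the entry $(a,b)$ or $(b,a)$, so $b_{ka;t'}b_{kb;t'}<0$. Say $b_{ka;t'}<0$. Let $r$ be the neighbor of $t'$ in direction $a$, and put $U=[\xx_t]\setminus\{x_{a;t},x_{b;t}\}$.

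Let $u\in\TT(B)$ with $U\subseteq[\xx_u]$. Take principal coefficients at $t$. As in the proof of Proposition \ref{prop:connected}, the two $c$-vectors of $u$ outside $U$ are supported in $\{a,b\}$. Let $c$ be one of them, and let $c^\vee$ be the corresponding column of $C_u^\vee$. Since $B_u$ has zero diagonal, \eqref{eq:BCC} gives
\[
b_{ab;t}\,c_a^\vee c_b+b_{ba;t}\,c_b^\vee c_a=0 .
\]
If $c_a$ and $c_b$ were both non-zero, then $c_a^\vee c_b$ and $c_b^\vee c_a$ would both be positive. This is impossible for a bad pair. So the two $c$-vectors are $\pm e_a$ and $\pm e_b$.

Lemma \ref{lem:bad}(i) excludes the pair $-e_a,-e_b$, and Lemma \ref{lem:bad}(ii) excludes the pair $-e_a,e_b$. Hence $C_u^te_l=e_a$ for some $l$ with $x_{l;u}\notin U$.

Since $x_{k;t}\in U$, the $k$th row of $G_u^t$ has sign $+1$. Applying Remark \ref{rmk:facts}(b) twice, we get
\[
C_u^{t'}e_l=e_a+[b_{ka;t'}]_+e_k=e_a,\qquad C_u^re_l=\Phi_a^{\pm}(r)e_a=-e_a .
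\]
So (ii) fails.
\end{proof}

\section{Applications}

\subsection{Application to total sign-skew-symmetry}

\begin{definition}[Admissible green-to-red sequence]
An \emph{admissible green-to-red sequence} of $B$ is a path in $\TT(B)$ from $t_0$ to a vertex $t$ with $C_t^{t_0}\leq0$.
\end{definition}

Whether a given sequence is of this kind is decided by a finite computation.

\begin{theorem}\label{thm:total}
An integer matrix with zero diagonal that has an admissible green-to-red sequence is totally sign-skew-symmetric.
\end{theorem}

\begin{proof}
Call $o\in\TT(B)$ \emph{red} if $C_t^o\leq0$ for some $t\in\TT(B)$. By assumption $t_0$ is red. It suffices to show that if $o$ is red, then $B_o$ is sign-skew-symmetric and all $n$ neighbors of $o$ are red.

All rows of $G_o^t(B^\T)=(C_t^o)^\T$ are non-positive. By Lemma \ref{lem:bad}(i), $B_t$ has no bad pair. By Remark \ref{rmk:facts}(c), $C_t^o=C_t^\vee=-\Pi$ for a permutation matrix $\Pi$. Then \eqref{eq:BCC} gives $B_t=\Pi^\T B_o\Pi$. So $B_o$ is sign-skew-symmetric.

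The rest is the conjugation argument known for skew-symmetrizable and for total matrices \cite{Mul,CGY,LiuP}. Let $k\in[n]$ and $\Pi e_l=e_k$. Let $o'$ and $t'$ be the neighbors of $o$ and $t$ in directions $k$ and $l$. Both lie in $\TT(B)$. Put $\Phi=\Phi_k^+(o)=\Phi_k^-(o')$. By Remark \ref{rmk:facts}(b), $C_t^{o'}=-\Phi\Pi$, and its $l$th column is $e_k$. Since $\Phi_l^+(t)=\Pi^\T\Phi\Pi$, formula \eqref{eq:step} gives
\[
C_{t'}^{o'}=-\Phi\Pi\,\Pi^\T\Phi\Pi=-\Pi .
\]
So $o'$ is red.
\end{proof}

The \emph{components} of a sign-skew-symmetric matrix $B$ are its principal submatrices on the strongly connected components of the directed graph with an arrow $i\to j$ whenever $b_{ij}>0$.

\begin{corollary}\label{cor:blocks}
Let $B$ be sign-skew-symmetric. If each component of $B$ has an admissible green-to-red sequence, then $B$ is total. This applies whenever each component is skew-symmetrizable and has a green-to-red sequence. In particular, acyclic sign-skew-symmetric matrices are total \cite{HL}.
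\end{corollary}

\begin{proof}
We adapt the argument of \cite{CL1} for triangular extensions. Suppose that $[n]=I\sqcup J$, that the $J\times I$ block $Q$ of $B$ is non-negative, and that $B^I$ and $B^J$ have admissible green-to-red sequences. By induction and Theorem \ref{thm:total}, it suffices to show that their concatenation is one for $B$.

The $J\times I$ block $Q^\vee$ of $B^\vee$ has the same signs as $Q$. Along the sequence of $B^I$, Remark \ref{rmk:facts}(a) shows that these two blocks become $QC_u(B^I)$ and $Q^\vee C_u((B^I)^\vee)$. By Theorem \ref{thm:sign}, these still have the same signs entry by entry. So all pairs in $J\times I$ stay good, and every step is admissible for $B$.

At a step in direction $l$ whose $c$-vector has sign $\ep$, we have $\ep b_{jl}\geq0\geq\ep b_{lj}$ for all $j\in J$. So the step changes neither $B^J$ nor the $c$-vectors indexed by $J$. At the end, the $c$-vectors indexed by $I$ are non-positive, and the $I\times J$ block is non-negative.

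Now run the sequence of $B^J$, with the roles of $I$ and $J$ exchanged. It is admissible and leaves the $c$-vectors indexed by $I$ unchanged. It makes those indexed by $J$ non-positive.
\end{proof}

\begin{example}
The oriented triangle has type $A_3$, so it has a green-to-red sequence. Hence
\[
\begin{bmatrix}0&1&-1&-p_1\\-1&0&1&-p_2\\1&-1&0&-p_3\\q_1&q_2&q_3&0\end{bmatrix}
\]
is total for all positive integers $p_i,q_i$. It is not acyclic, and it is skew-symmetrizable only when the three ratios $p_i/q_i$ agree. The triangle can be replaced by any skew-symmetrizable matrix with a green-to-red sequence.
\end{example}

\subsection{Application to exchange graphs}
Let $B$ be total. We write $\mathsf B_U(r)$ for the Bongartz completion of $U$ with respect to a vertex $r$. For skew-symmetrizable matrices, the two statements below are \cite[Theorem 4.18]{CGY} and the main result of \cite{FGL}.

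\begin{corollary}\label{cor:graph}
Let $U$ be a subset of a cluster.
\begin{itemize}
\item[(i)] If $U=V\sqcup W$ and $[\xx_s]=\mathsf B_W(t_0)$, then $\mathsf B_U(t_0)=\mathsf B_U(s)=\mathsf B_V(s)$.
\item[(ii)] If $U\subseteq[\xx_t]\cap[\xx_u]$, then a shortest mutation sequence taking the seed at $t$ to a seed with cluster $[\xx_u]$ never mutates an element of $U$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Let $I$ index $[\xx_s]\setminus W$. By Proposition \ref{prop:connected}, the columns of $C_s^{t_0}$ indexed by $I$ form a non-negative matrix $Q$. By the same proposition, $\mathsf B_U(s)=[\xx_r]$ for some $r$ reached from $s$ by mutations in $I$, with the columns of $C_r^s$ outside $U$ non-negative.

The rows of $C_r^s$ outside $I$ are those of $\Id$. So each column indexed by $W$ has an entry $1$ and is non-negative. Hence $[\xx_r]=\mathsf B_V(s)$.

The $I\times I$ block of $C_r^s$ is $C_r^s(B^I)$. By Remark \ref{rmk:facts}(a), the columns of $C_r^{t_0}$ indexed by $I$ form $Q\,C_r^s(B^I)$. Those outside $U$ are therefore non-negative, and $[\xx_r]=\mathsf B_U(t_0)$.

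(ii) We may assume that the sequence is the path from $t$ to $u$. Take principal coefficients at $t$, and let $I$ index $[\xx_t]\setminus U$. Suppose that some step mutates $x_{j;t}\in U$. The corresponding vector $c^\vee$ pairs to $1$ with the $g$-vector $e_j$. So the mutated $c$-vector is not supported in $I$. By Propositions \ref{prop:proj} and \ref{prop:connected}, there is a vertex $s$ with $[\xx_s]=[\xx_u]$ and $d(t,s)<d(t,u)$. This is a contradiction.
\end{proof}

\end{document}
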